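\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tail}{\mathrm{Tail}_{p-1,sp}}
\newcommand{\loc}{\mathrm{loc}}

\title{A short proof of higher H\"older regularity for the subquadratic
fractional $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Garain and Lindgren proved that, for $1<p<2$ and $0<s<1$, weak solutions of
$$(-\Delta_p)^s u=f,\qquad f\in L^q_{\loc},$$
are H\"older continuous with every exponent below $\min(1,(sp-N/q)/(p-1))$.
We give a short proof that treats the homogeneous and the inhomogeneous equation
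together and takes only local boundedness from the existing theory. It rests on
one decay estimate for the modulus of continuity, obtained by truncating the
difference $u(x+h)-u(x)$.
\end{abstract}

\noindent Keywords: fractional $p$-Laplacian, H\"older regularity, finite
differences, De Giorgi truncation.

\noindent\textit{2020 Mathematics Subject Classification: 35B65, 35J75, 35R09.}

\tableofcontents

\section{Introduction}
This paper concerns interior estimates for the equation
\begin{equation}\label{eq:main}
(-\Delta_p)^s u=f,
\end{equation}
where $1<p<2$, $0<s<1$ and, up to a normalizing constant,
\[
(-\Delta_p)^s u(x)=\mathrm{P.V.}\int_{\R^N}
\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
\]
The first explicit H\"older exponents in this range of $p$ are due to Garain and
Lindgren \cite{GL}. Our purpose is to prove their two main theorems by an
elementary argument. It works directly with weak solutions and uses neither Besov
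spaces, nor viscosity solutions, nor comparison with an auxiliary Dirichlet
problem. Continuity of the solution need not be known in advance.

\subsection{Main results}
The notation is explained in Section \ref{sec:prel}.

\begin{Theorem}[The homogeneous equation]\label{thm:hom}
Let $1<p<2$, $0<s<1$, and let
$u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^N)$ be a local weak solution of
$(-\Delta_p)^su=0$ in a bounded open set $\Omega\subset\R^N$. Put
\[
\Gamma=\min\Big(1,\frac{sp}{p-1}\Big).
\]
If $0<\alpha<\Gamma$, then $u\in C^\alpha_{\loc}(\Omega)$, and for every ball
$B_R(x_0)\Subset\Omega$,
\[
[u]_{C^\alpha(B_{R/2}(x_0))}\le \frac{C}{R^\alpha}
\Big(\|u\|_{L^\infty(B_R(x_0))}+\Tail(u;x_0,R)\Big),\qquad C=C(N,s,p,\alpha).
\]
\end{Theorem}

\begin{Theorem}[The inhomogeneous equation]\label{thm:inhom}
Let $1<p<2$, $0<s<1$, and let
$u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^N)$ be a local weak solution of
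\eqref{eq:main} in a bounded open set $\Omega\subset\R^N$, where
\begin{equation}\label{eq:q}
f\in L^q_{\loc}(\Omega),\qquad 1\le q\le\infty,\qquad q>\frac{N}{sp}.
\end{equation}
Put
\[
\Theta=\min\Big(1,\frac{sp-N/q}{p-1}\Big).
\]
If $0<\alpha<\Theta$, then $u\in C^\alpha_{\loc}(\Omega)$, and for every ball
$B_R(x_0)\Subset\Omega$,
\[
[u]_{C^\alpha(B_{R/2}(x_0))}\le \frac{C}{R^\alpha}
\Big(\|u\|_{L^\infty(B_R(x_0))}+\Tail(u;x_0,R)
+\big(R^{sp-N/q}\|f\|_{L^q(B_R(x_0))}\big)^{\frac1{p-1}}\Big),
\]
with $C=C(N,s,p,q,\alpha)$. If $q<\infty$ and $\Theta<1$, the same holds for
$\alpha=\Theta$.
\end{Theorem}

\begin{Remark}
Theorem \ref{thm:hom} is \cite[Theorem 1.1]{GL}, with $B_{R/2}$ in place of the
ball $B_{\sigma R}$ appearing there. Theorem \ref{thm:inhom}, applied in
$B_{2R}(x_0)$, gives \cite[Theorem 1.2]{GL}. The endpoint $\alpha=\Theta$ is
pointed out in \cite[Remark 1.3]{GL}.
\end{Remark}

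\subsection{Comments on the proof}
Let $\omega(r)$ denote the largest increment of $u$ over distances at most $r$.
Both theorems follow by iterating the inequality
\begin{equation}\label{eq:idea}
\omega(\theta r)\le 5N\theta\,\omega(r)+C(\theta)\,r^{\frac{sp-N/q}{p-1}},
\qquad 0<\theta<1,
\end{equation}
in which the left-hand side is measured on a slightly smaller ball. The first term
on the right is linear in $\theta$, so it is compatible with every exponent below
one.

The linear factor comes from a cancellation that holds for any function. If
$|h|\le\theta r$, two balls of radius $r$ with centers $x$ and $x+h$ almost
coincide. The average of $u(\cdot+h)-u$ over $B_r(x)$ is therefore at most
$3N\theta\omega(r)$, and this difference lies below $4N\theta\omega(r)$ on a
definite portion of every such ball. Since the operator is nonlocal, a point where
the difference is larger interacts directly with that portion. Testing the
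equation with a truncation of the difference turns this into the pointwise bound
\eqref{eq:idea}.

\subsection{Known results}
H\"older continuity with a small exponent was proved by Di Castro, Kuusi and
Palatucci \cite{DKP}; see also Cozzi \cite{Co}. Explicit exponents have been
reached along two routes.

The first goes through difference quotients. It was developed for $p\ge2$ in
\cite{BL,BLS} and for $p<2$ in \cite{GL}. In \cite{GL}, a Moser-type iteration in
Besov spaces improves a given H\"older exponent, and a second iteration drives the
exponent towards $\Gamma$. The right-hand side is then handled by comparison
estimates, a preliminary H\"older estimate and a compactness argument. Also by
finite differences, B\"ogelein, Duzaar, Liao, Molica Bisci and Servadei
\cite{BDLMS} reach every exponent below one when $f=0$. Sen and Sk \cite{SS} use
\cite{GL} as an input to obtain endpoint estimates for data in Marcinkiewicz
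spaces.

The second route is the Ishii--Lions method of Biswas and Topp \cite{BT}. For
bounded $f$ it gives Theorem \ref{thm:inhom}, and even the exponent $\Gamma$ when
$sp\ne p-1$. Xiao \cite{Xi} builds on it to find the sharp modulus when $sp=p-1$.
This route starts from the continuity of weak solutions and the passage from weak
to viscosity solutions (see \cite{KKL}), and then bootstraps the exponent. The case
$q<\infty$ is not treated in these two papers. For H\"older continuity of the
gradient we refer to \cite{GJS,Zh}. We make no claim here about these finer
results.

Several of our ingredients are borrowed. The differenced equation is the starting
point of \cite{BL,BLS,GL}. The use of a known modulus of continuity to bound the
derivative of $t\mapsto|t|^{p-2}t$ from below is taken from \cite{GL}. The
iteration over level sets is a variant of that of De Giorgi and Stampacchia, and it
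is applied to derivatives of solutions in \cite{GJS}. Truncation above a Lipschitz
barrier, and the use of the interaction between a level set and its complement, go
back to Caffarelli, Chan and Vasseur \cite{CCV}; see also \cite{Co,APT}. The lower
bound for this interaction in Step 3 below is a local form of an inequality of
Savin and Valdinoci \cite{SV}. Our contribution is to combine these tools with the
cancellation described above, which yields the exponent $\Theta$ without any
bootstrap.

\subsection{Plan of the paper}
Section \ref{sec:prel} fixes the definitions. The decay estimate \eqref{eq:idea} is
proved in Section \ref{sec:decay}, and the two theorems are deduced from it in
Section \ref{sec:final}. The Appendix contains the one pointwise inequality that we
need.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $B_r(x)$ for the open ball with center $x$ and radius $r$,
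$B_r=B_r(0)$, and $|E|$ for the Lebesgue measure of $E$. The letters $c$ and $C$
denote positive constants that may change at each occurrence. We set
\[
t_+=\max(t,0),\qquad J_p(t)=|t|^{p-2}t,\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+sp}},
\]
and
\[
u_h(x)=u(x+h),\qquad \delta_hu=u_h-u,\qquad
[u]_{C^\alpha(E)}=\sup_{x\ne y\in E}\frac{|u(x)-u(y)|}{|x-y|^\alpha}.
\]
For $u\in L^\infty(B_1)$ and $\rho,r>0$ with $\rho+r\le1$, define
\[
\omega(\rho,r)=\sup_{|h|\le r}\|\delta_hu\|_{L^\infty(B_\rho)} .
\]
If $x\in B_\rho$ and $y$ are Lebesgue points of $u$ with $|x-y|\le r$, then
averaging $\delta_{y-x}u$ over small balls centered at $x$ gives
\begin{equation}\label{eq:leb}
|u(x)-u(y)|\le\omega(\rho,r).
\end{equation}

\subsection{Tail spaces and weak solutions}
The space $W^{s,p}(\Omega)$ consists of those $u\in L^p(\Omega)$ for which
$\iint_{\Omega\times\Omega}|u(x)-u(y)|^p\,d\mu$ is finite. The space
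$L^{p-1}_{sp}(\R^N)$ consists of the measurable functions for which
$|u|^{p-1}(1+|x|)^{-N-sp}$ is integrable on $\R^N$. For such functions we put
\[
\Tail(u;x_0,R)=\bigg(R^{sp}\int_{\R^N\setminus B_R(x_0)}
\frac{|u(x)|^{p-1}}{|x-x_0|^{N+sp}}\,dx\bigg)^{\frac1{p-1}}.
\]

\begin{Definition}
Assume \eqref{eq:q}. A function
$u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^N)$ is a local weak solution of
\eqref{eq:main} in $\Omega$ if
\begin{equation}\label{eq:weak}
\iint_{\R^N\times\R^N}J_p(u(x)-u(y))\,(\varphi(x)-\varphi(y))\,d\mu
=\int_\Omega f\varphi\,dx
\end{equation}
for all $\varphi\in W^{s,p}(\Omega)$ with compact support in $\Omega$, extended by
zero.
\end{Definition}

The only result that we quote is the following standard one, in its qualitative
form. See \cite[Theorem 3.8]{BP} and \cite[Theorem 3.2]{BLS}. It is used in
\cite{GL} as well.

\begin{Theorem}[Local boundedness]\label{thm:bdd}
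Let $1<p<2$, $0<s<1$, and assume \eqref{eq:q}. Then every local weak solution of
\eqref{eq:main} in $\Omega$ belongs to $L^\infty_{\loc}(\Omega)$.
\end{Theorem}

\section{Improved modulus of continuity}\label{sec:decay}
In this section $q$ is finite, and
\[
\beta=sp-\frac Nq>0,\qquad \gamma=\frac{N}{2q(N+2)}\in(0,1).
\]

\begin{Proposition}\label{prop:decay}
Let $1<p<2$, $0<s<1$, and assume \eqref{eq:q} with $q<\infty$. Let $u$ be a local
weak solution of \eqref{eq:main} in $\Omega\Supset B_1$ such that
\begin{equation}\label{eq:norm}
\|u\|_{L^\infty(B_1)}\le1,\qquad \Tail(u;0,1)\le1,\qquad \|f\|_{L^q(B_1)}\le1 .
\end{equation}
If $\rho,r,\theta\in(0,1)$ and $\rho+4r^\gamma\le1$, then
\begin{equation}\label{eq:decay}
\omega(\rho,\theta r)\le 5N\theta\,\omega(\rho+3r^\gamma,r)+C\,r^{\frac{\beta}{p-1}},
\qquad C=C(N,s,p,q,\theta).
\end{equation}
\end{Proposition}

\begin{proof}
All constants depend only on $N,s,p,q$ and $\theta$. Put
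\[
d=r^\gamma\in(r,1),\qquad M=\omega(\rho+3d,r)\le2 .
\]
We may assume $M>0$. Fix $h$ with $|h|\le\theta r$ and let $w=\delta_hu$. Since the
pair $(-u,-f)$ satisfies the same hypotheses, it is enough to bound $w$ from above
in $B_\rho$. By \eqref{eq:leb}, for a.e.\ $x\in B_{\rho+2d}$ and a.e.\
$y\in B_r(x)$,
\begin{equation}\label{eq:M}
|w(x)|\le M,\qquad |u(x)-u(y)|\le M,\qquad |u_h(x)-u_h(y)|\le M .
\end{equation}
Let $\psi(x)=M(|x|-\rho)_+/d$. For $k\ge k_0:=4N\theta M$, define
\[
\varphi_k=\begin{cases}(w-\psi-k)_+&\text{in }B_{\rho+2d},\\
0&\text{elsewhere,}\end{cases}
\qquad\qquad E_k=\{\varphi_k>0\}.
\]
Then $0\le\varphi_k\le M$. As $\psi\ge M$ outside $B_{\rho+d}$, we have
$E_k\subset B_{\rho+d}$ up to a null set. Hence $\varphi_k$ and
$\varphi_k(\cdot-h)$ are admissible in \eqref{eq:weak}. The argument has four steps.

\medskip\noindent\textbf{Step 1: Energy estimate.} We claim that
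\begin{equation}\label{eq:energy}
\iint_{\{|x-y|<r\}}|\varphi_k(x)-\varphi_k(y)|^2\,d\mu
\le CM^{3-p}\Big(d^{-N-2}|E_k|+|E_k|^{1-\frac1q}\Big).
\end{equation}
Write
\[
a=u_h(x)-u_h(y),\qquad b=u(x)-u(y),\qquad D=\varphi_k(x)-\varphi_k(y).
\]
Test \eqref{eq:weak} with $\varphi_k(\cdot-h)$, change variables, and subtract
\eqref{eq:weak} tested with $\varphi_k$. By symmetry in $x$ and $y$, and by
H\"older's inequality,
\begin{equation}\label{eq:test}
2\iint_{\{D>0\}}\big(J_p(a)-J_p(b)\big)D\,d\mu
=\int_{E_k}\varphi_k\,\delta_hf\,dx\le 2M|E_k|^{1-\frac1q}.
\end{equation}
On the set $\{D>0\}$ we have $x\in E_k$ and $D\le M$. We split this set into two
parts.

\emph{Pairs with $|x-y|>d$.} If $z\in B_1$ and $|z-y|>d$, then
$1+|y|\le 3|z-y|/d$. Thus \eqref{eq:norm} gives, for a.e.\ $z\in B_1$,
\[
\int_{\{|z-y|>d\}}\frac{|u(z)-u(y)|^{p-1}}{|z-y|^{N+sp}}\,dy
\le\Big(\frac3d\Big)^{N+sp}\int_{\R^N}\frac{1+|u(y)|^{p-1}}{(1+|y|)^{N+sp}}\,dy
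\le Cd^{-N-2}.
\]
Taking $z=x$ and $z=x+h$, we see that these pairs contribute at most
$CMd^{-N-2}|E_k|$, in absolute value, to the left-hand side of \eqref{eq:test}.

\emph{Pairs with $|x-y|\le d$.} Here $y\in B_{\rho+2d}$, so
$\varphi_k(y)\ge w(y)-\psi(y)-k$, while $\varphi_k(x)=w(x)-\psi(x)-k$. Therefore
\[
a-b=w(x)-w(y)\ge D-\ell,\qquad\text{where }\ \ell=\frac{M|x-y|}{d}\le M .
\]
If $|x-y|<r$, then also $|a|,|b|\le M$ by \eqref{eq:M}. Lemma \ref{lem:ineq} gives
\[
\big(J_p(a)-J_p(b)\big)D\ge\frac{p-1}{2}\,M^{p-2}D^2\,\mathbf 1_{\{|x-y|<r\}}-6\ell^p .
\]
The error term satisfies
\[
\int_{E_k}\int_{B_d(x)}\frac{\ell^p}{|x-y|^{N+sp}}\,dy\,dx
=CM^pd^{-sp}|E_k|\le CMd^{-N-2}|E_k| .
\]
Inserting these estimates in \eqref{eq:test} proves \eqref{eq:energy}.

\medskip\noindent\textbf{Step 2: The level sets miss a portion of every ball.}
We claim that
\begin{equation}\label{eq:density}
|B_r(x)\setminus E_k|\ge\frac\theta5\,|B_r|\qquad\text{for a.e.\ }x\in B_{\rho+d}.
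\end{equation}
Both $B_r(x)$ and $B_r(x+h)$ contain $B_{(1-\theta)r}(x)$, so the part of either
ball lying outside the other has measure at most $N\theta|B_r|$. By \eqref{eq:M},
$|u-u(x)|$ is at most $M$ in $B_r(x)$ and at most $2M$ in $B_r(x+h)$. Hence
\[
\int_{B_r(x)}w\,dy=\int_{B_r(x+h)}\big(u-u(x)\big)\,dy
-\int_{B_r(x)}\big(u-u(x)\big)\,dy\le 3N\theta M|B_r| .
\]
On the other hand, $w>k_0$ in $E_k$ and $w\ge-M$ in $B_r(x)$, so
\[
\int_{B_r(x)}w\,dy\ge k_0|B_r|-(k_0+M)\,|B_r(x)\setminus E_k| .
\]
Since $k_0=4N\theta M$ and $k_0+M\le5NM$, this proves \eqref{eq:density}.

\medskip\noindent\textbf{Step 3: Shrinking the level sets.}
Let $0<t\le2$ and $\tau=\min(r,t)$, and suppose that $|E_k|\le\frac12|B_t|$. Then
\[
|B_\tau(x)\setminus E_k|\ge\frac\theta5\,|B_\tau|\qquad\text{for a.e.\ }x\in E_k .
\]
Indeed, this is \eqref{eq:density} if $t\ge r$, and it follows from the bound on
$|E_k|$ if $t<r$. For $\lambda>0$, keep in \eqref{eq:energy} only the pairs with
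$x\in E_{k+\lambda}$ and $y\in B_\tau(x)\setminus E_k$. For these pairs
$\varphi_k(x)-\varphi_k(y)>\lambda$, and we obtain
\[
c\,\lambda^2\tau^{-sp}|E_{k+\lambda}|
\le CM^{3-p}\big(d^{-N-2}+t^{-\frac Nq}\big)t^N
\le CM^{3-p}(\tau t)^{-\frac N{2q}}\,t^N .
\]
The last inequality uses $d^{-N-2}=r^{-N/(2q)}$, $\tau\le r$ and $\tau\le t\le2$.
Consequently,
\begin{equation}\label{eq:shrink}
|E_k|\le\tfrac12|B_t|\quad\Longrightarrow\quad
|E_{k+\lambda(t)}|\le\tfrac12|B_{t/2}|,
\end{equation}
where $\lambda(t)>0$ is defined, with a sufficiently large constant $C_1$, by
\[
\lambda(t)^2=C_1M^{3-p}\,\tau^{sp}(\tau t)^{-\frac N{2q}}
=C_1M^{3-p}\,r^\beta\cdot
\begin{cases}(t/r)^\beta&\text{if }t\le r,\\[2pt]
(r/t)^{\frac N{2q}}&\text{if }t\ge r.\end{cases}
\]

\medskip\noindent\textbf{Step 4: Summation.}
For $i\ge0$ let $t_i=2^{1-i}$ and $k_{i+1}=k_i+\lambda(t_i)$. We have
$|E_{k_0}|\le|B_1|\le\frac12|B_{t_0}|$, so \eqref{eq:shrink} gives
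$|E_{k_i}|\le\frac12|B_{t_i}|\to0$. Since $\psi=0$ in $B_\rho$, it follows that
\[
w\le k_0+\sum_{i\ge0}\lambda(t_i)\qquad\text{a.e.\ in }B_\rho .
\]
The terms with $t_i\le r$ and those with $t_i>r$ form two geometric progressions.
Summing them and using Young's inequality with exponents $2/(3-p)$ and $2/(p-1)$,
we get
\[
\sum_{i\ge0}\lambda(t_i)\le CM^{\frac{3-p}2}r^{\frac\beta2}
\le\theta M+Cr^{\frac\beta{p-1}} .
\]
As $k_0+\theta M\le5N\theta M$, this proves \eqref{eq:decay}.
\end{proof}

\section{Final H\"older regularity}\label{sec:final}
We iterate \eqref{eq:decay} for normalized solutions, and then remove the
normalization by scaling.

\begin{Proposition}\label{prop:holder}
Let $u$ be as in Proposition \ref{prop:decay}, and let $0<\alpha<1$ satisfy
$\alpha\le\beta/(p-1)$. Then $u$ has a representative with
\[
[u]_{C^\alpha(B_{1/2})}\le C(N,s,p,q,\alpha).
\]
\end{Proposition}

\begin{proof}
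Since $\alpha<1$, we can fix $\theta\in(0,1)$ with $5N\theta\le\theta^\alpha/2$.
Let $r_j=\theta^jr_0$, where $r_0>0$ is so small that
$\sum_{i\ge0}r_i^\gamma\le1/8$, and set
\[
\rho_j=\frac12+3\sum_{i\ge j}r_i^\gamma,\qquad
A_j=r_j^{-\alpha}\,\omega(\rho_j,r_j).
\]
Then $\rho_{j+1}+3r_j^\gamma=\rho_j$ and $\rho_{j+1}+4r_j^\gamma\le1$. Proposition
\ref{prop:decay} with $\rho=\rho_{j+1}$ and $r=r_j$ gives
\[
A_{j+1}\le\tfrac12A_j+C .
\]
Since $A_0\le2r_0^{-\alpha}$, we conclude that $A_j\le C$ for all $j$.

Let $x\ne y$ be Lebesgue points of $u$ in $B_{1/2}$. If $r_{j+1}<|x-y|\le r_j$ for
some $j$, then \eqref{eq:leb} gives
$|u(x)-u(y)|\le Cr_j^\alpha\le C|x-y|^\alpha$. If $|x-y|>r_0$, the same bound
follows from $|u|\le1$. The required representative is the continuous extension of
$u$ from its Lebesgue points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inhom}]
Suppose first that $q<\infty$. Every exponent allowed in the theorem satisfies
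$\alpha<1$ and $\alpha\le\beta/(p-1)$. By Theorem \ref{thm:bdd}, the number
\[
\mathcal A=\|u\|_{L^\infty(B_R(x_0))}+\Tail(u;x_0,R)
+\big(R^{sp-N/q}\|f\|_{L^q(B_R(x_0))}\big)^{\frac1{p-1}}
\]
is finite, and we may assume that it is positive. The function
$\mathcal A^{-1}u(x_0+Rx)$ solves \eqref{eq:main} in a neighborhood of
$\overline{B_1}$ with right-hand side $\mathcal A^{1-p}R^{sp}f(x_0+Rx)$, and this
pair satisfies \eqref{eq:norm}. Proposition \ref{prop:holder} yields
\[
[u]_{C^\alpha(B_{R/2}(x_0))}\le CR^{-\alpha}\mathcal A .
\]
As the ball is arbitrary, $u\in C^\alpha_{\loc}(\Omega)$.

If $q=\infty$, then $\alpha(p-1)<sp$, so there is a finite $m\ge1$ with
$\alpha(p-1)<sp-N/m$. We apply the case just proved with $m$ in place of $q$ and use
\[
R^{-N/m}\|f\|_{L^m(B_R(x_0))}\le|B_1|^{1/m}\|f\|_{L^\infty(B_R(x_0))}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
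Take $f=0$ and $q=\infty$ in Theorem \ref{thm:inhom}.
\end{proof}

\appendix
\section{A pointwise inequality}

\begin{Lemma}\label{lem:ineq}
Let $1<p<2$, $D,M>0$ and $0\le\ell\le M$. If $a,b\in\R$ and $a-b\ge D-\ell$, then
\[
\big(J_p(a)-J_p(b)\big)D\ge-4\ell^p .
\]
If moreover $|a|,|b|\le M$, then
\[
\big(J_p(a)-J_p(b)\big)D\ge\frac{p-1}2\,M^{p-2}D^2-6\ell^p .
\]
\end{Lemma}

\begin{proof}
If $D\ge2\ell$, then $a-b\ge D/2$. Both claims follow, because $J_p$ is increasing
and $J_p'(t)\ge(p-1)M^{p-2}$ for $0<|t|\le M$.

If $D<2\ell$, we use $a\ge b-\ell$ and the elementary bound
$|J_p(t)-J_p(t')|\le2|t-t'|^{p-1}$ to get
\[
\big(J_p(a)-J_p(b)\big)D\ge\big(J_p(b-\ell)-J_p(b)\big)D
\ge-2\ell^{p-1}D\ge-4\ell^p .
\]
The second claim follows from this, since
$\frac{p-1}2M^{p-2}D^2\le2M^{p-2}\ell^2\le2\ell^p$.
\end{proof}

\end{document}
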